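\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools,xspace}
\usepackage[utf8]{inputenc}
\usepackage[colorlinks]{hyperref}

\title[Lattice invariance of the bounded conjugacy rank]{An elementary proof that the bounded conjugacy rank is a lattice invariant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\Zb}{\mathbb{Z}}
\newcommand{\Nb}{\mathbb{N}}
\newcommand{\tdlc}{t.d.l.c.\@\xspace}
\newcommand{\rk}{\mathrm{rk}}
\newcommand{\BC}{\mathrm{BC}}
\newcommand{\RLE}{\mathrm{Rad}_{\mathcal{RC}}}
\newcommand{\defeq}{\coloneqq}
\newcommand{\grp}[1]{\langle #1 \rangle}

\begin{document}

\begin{abstract}
Duchesne, Tucker-Drob, and Wesolek proved that a sigma compact totally disconnected locally compact group has the same bounded conjugacy rank as each of its closed subgroups that is cocompact or of finite covolume. We give a short, self-contained proof, in which one recurrence argument replaces the theory of the scale, contraction groups, and flat groups. The proof does not need sigma compactness.
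\end{abstract}
\maketitle

\section{Introduction}

A \textbf{lattice invariant} is a property or quantity on which any two lattices of the same group must agree. In \cite{DTW}, Duchesne, Tucker-Drob, and Wesolek found such an invariant for lattices in totally disconnected locally compact (\tdlc) groups, the bounded conjugacy rank. For a finitely generated group, it records how large a free abelian subgroup the FC-center contains.

Their proof of invariance, the only one we know of, draws on much of the structure theory of \tdlc groups. It uses Willis' tidy subgroups \cite{Wi94}, the results of Baumgartner--Willis on contraction groups and the nub \cite{BW04}, the flatness theorem of Shalom--Willis \cite{SW13}, and U\v{s}akov's theorem on $\overline{\mathrm{FC}}$ groups. In this note, we prove the theorem from first principles. Beyond elementary group theory, we use only van Dantzig's theorem, basic facts on invariant measures, and Poincar\'e recurrence.

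\subsection{Statement of results}
Call a subset of a \tdlc group $G$ \textbf{bounded} if its closure is compact. The \textbf{BC-centralizer} of a subgroup $A\leq G$ is the subgroup
\[
\BC_G(A)\defeq\{g\in G\mid \{aga^{-1}\mid a\in A\}\text{ is bounded}\}.
\]
The \textbf{regionally compact radical} $\RLE(G)$ is the largest closed normal subgroup of $G$ whose finitely generated subgroups are all bounded.

\begin{defn}[{\cite[Section 1.1]{DTW}}]\label{def:rank}
A closed subgroup $A\leq G$ is \textbf{thin on $G$} if some compact open subgroup of $G$ is normalized by $A$, and $\BC_G(A)$ is open and of finite index in $G$. We write $\rk_t(A)$ for the supremum of all $r$ such that $\Zb^r$ embeds in $A/\RLE(A)$. The \textbf{bounded conjugacy rank} of $G$ is
\[
\rk_{BC}(G)\defeq\sup\{\rk_t(A)\mid A\text{ is compactly generated and thin on }G\}.
\]
\end{defn}

\begin{thm}[Theorem~\ref{thm:main}]\label{thm:intro}
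Let $H$ be a closed subgroup of a \tdlc group $G$. If $H$ is cocompact or of finite covolume, then $\rk_{BC}(H)=\rk_{BC}(G)$. In particular, every lattice in $G$ has bounded conjugacy rank $\rk_{BC}(G)$.
\end{thm}

For sigma compact $G$, this is \cite[Theorem 1.3]{DTW}. The difficulty is to show that a compactly generated subgroup $B$ which is thin on $H$ is thin on $G$. We approach this by asking only whether conjugation keeps bounded sets bounded. That property passes to products, and $B$ is a product of a compact set and finitely many cyclic groups, so we may treat one element at a time. No common tidy subgroup is needed. A single element is handled by recurrence in $G/H$ (Proposition~\ref{prop:cyclic}), which covers both hypotheses on $H$ at once.

These two steps are our contribution. The lemmas supporting them are known in substance; we credit them where they appear and prove each one. For the easier inequality $\rk_{BC}(G)\leq\rk_{BC}(H)$, we keep the construction of \cite{DTW}.

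Two other works are close to Proposition~\ref{prop:cyclic}. Willis \cite{Wi17} shows that the contraction groups and scale values of a \tdlc group are determined by those of the elements of a lattice. Le Boudec \cite{LB} shows, by means of \cite{SW13}, that a finitely generated nilpotent subgroup with cobounded normalizer normalizes a compact open subgroup. We use neither result.

\section{Preliminaries}

Throughout, $G$ is a \tdlc group. By van Dantzig's theorem, its compact open subgroups form a neighborhood basis at $1$. For subsets $X,S\subseteq G$, put
\[
X^S\defeq\{sxs^{-1}\mid x\in X,\ s\in S\},
\]
so that $X^{ST}=(X^T)^S$. A group is \textbf{virtually $\Zb^r$} if it contains $\Zb^r$ with finite index.

\subsection{Generalities on coset spaces}
A closed subgroup $H\leq G$ is \textbf{cocompact} if $G/H$ is compact, and of \textbf{finite covolume} if $G/H$ carries a $G$-invariant Radon probability measure. (For sigma compact $G$, one may equivalently ask for a Borel measure, by the Riesz representation theorem.) The support of such a measure is invariant, so every non-empty open set has positive measure.

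We call $H$ \textbf{large} if it is closed and either cocompact or of finite covolume. An open finite index subgroup $H_0$ of a large subgroup $H$ is again large, since compactness and finite invariant measures lift along the finite covering $G/H_0\to G/H$. The following fact is standard.

\begin{lem}\label{lem:index}
Let $H$ be large in $G$, and let $O\leq O'$ be open subgroups of $G$ with $O'\cap H\leq O$. Then $O$ has finite index in $O'$.
\end{lem}

\begin{proof}
The orbits of $O'$ on $G/H$ are open, hence closed. Since $O'\cap OHO=O$, the open sets $gOH/H$, for $gO\in O'/O$, partition the orbit $O'H/H$. If $G/H$ is compact, there are thus finitely many of them. If $H$ has finite covolume, the same holds because they all have the same positive measure.
\end{proof}

\subsection{Two lemmas of Willis}
Let $\alpha$ be an automorphism of the topological group $G$. For a compact open subgroup $U$, set
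\[
U_+\defeq\bigcap_{n\geq0}\alpha^n(U)\qquad\text{and}\qquad U_-\defeq\bigcap_{n\geq0}\alpha^{-n}(U).
\]
These are compact subgroups with $\alpha^{-1}(U_+)\leq U_+$ and $\alpha(U_-)\leq U_-$. Replacing $\alpha$ by $\alpha^{-1}$ exchanges them.

\begin{lem}[{Willis, \cite[Lemma 1]{Wi94}}]\label{lem:factor}
Every compact open subgroup $O$ of $G$ contains a compact open subgroup $U$ with $U=U_-U_+=U_+U_-$.
\end{lem}

\begin{proof}
The compact groups $\bigcap_{n=0}^k\alpha^n(O)$ decrease to $O_+$, so one of them, $U$, lies in the open set $\alpha^{-1}(O)O_+$. Note that $U_+=O_+$ and $O\cap\alpha(U)\leq U$. Put $W_j\defeq\bigcap_{n=0}^j\alpha^{-n}(U)$. Then $U=(U\cap\alpha^{-1}(O))U_+=W_1U_+$.

Given $w\in W_j$, write $\alpha^j(w)=vx$ with $v\in W_1$ and $x\in U_+$. The element $w\alpha^{-j}(x)^{-1}=\alpha^{-j}(v)$ lies in $W_j\cap\alpha^{-j}(W_1)=W_{j+1}$, so $W_j\subseteq W_{j+1}U_+$. Each coset $uU_+$ in $U$ therefore meets every $W_j$, and by compactness it meets $\bigcap_jW_j=U_-$. Hence $U=U_-U_+$, and taking inverses gives $U=U_+U_-$.
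\end{proof}

The second lemma is a variant of Willis' results on bounded orbits; compare \cite[Lemma 9]{Wi94}, \cite[Sections 4 and 5]{Wi15}, and the exposition in \cite[Section 2.4]{BGLR}. In the form we need, it can be proved without constructing a tidy subgroup.

\begin{lem}\label{lem:trap}
For $U$ as in Lemma~\ref{lem:factor}, there is a compact set $D\subseteq G$ with the following property. If $u\in U$, $\beta\in\{\alpha,\alpha^{-1}\}$, and $(\beta^n(u))_{n\geq0}$ has a bounded subsequence, then $\beta^n(u)\in D$ for all $n\geq0$.
\end{lem}

\begin{proof}
By symmetry, it is enough to find $D$ for $\beta=\alpha$. The compact groups $K_j\defeq\alpha^j(U_+)$, $j\in\Zb$, increase with $j$. Let $N$ be their union and $M\defeq N\cap U$. A bounded subset of $N$ meets only finitely many left cosets of $U$, so it lies in some $K_jM$. In particular, $\alpha^{-1}(M)\subseteq K_kM$ for some $k$. The bounded set $E\defeq K_kM$ then satisfies
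\[
\alpha^{-1}(E)\subseteq K_{k-1}K_kM=E.
\]

Suppose that $u\in U$ and that $(\alpha^n(u))_{n\geq0}$ has a bounded subsequence. Choose $x\in U_+$ with $u\in U_-x$, so that $U\alpha^n(u)=U\alpha^n(x)$ for $n\geq0$. There is then $j$ such that $\alpha^n(x)\in K_jM\subseteq K_jE$ for infinitely many $n\geq 0$. Given $i\geq0$, take such an $n$ with $n\geq i$ and $j+i-n\leq k$. We obtain
\[
\alpha^i(x)\in\alpha^{i-n}(K_jE)\subseteq K_{j+i-n}E=E.
\]
Thus $\alpha^i(u)\in UE$, and the closure of $UE$ serves as $D$.
\end{proof}

\subsection{BC-centralizers}
Part (2) of the next lemma is a case of a theorem of Schlichting \cite{Sc80} and Bergman--Lenstra \cite{BL89}. The proof below adapts the classical use of Haar measure for groups with an invariant neighborhood; cf.\ \cite{Iw51}.

\begin{lem}\label{lem:bounded}
Let $A\leq G$, and suppose that $U^A$ is bounded for some compact open subgroup $U$ of $G$.
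\begin{enumerate}
\item $\BC_G(A)$ is open, and $X^A$ is bounded for every bounded $X\subseteq\BC_G(A)$.
\item $A$ normalizes a compact open subgroup of $G$.
\end{enumerate}
\end{lem}

\begin{proof}
For (1), we have $U\leq\BC_G(A)$. Also $X\subseteq FU$ for a finite set $F\subseteq X$, so $X^A\subseteq F^AU^A$.

For (2), let $\mu$ be a left Haar measure and $Y\defeq U^A$. Conjugation by $A$ preserves the non-empty bounded open set $Y$, so it preserves $\mu$. The continuous function $f(g)\defeq\mu(gY\mathbin{\triangle}Y)$ is therefore invariant under conjugation by $A$. It is symmetric and subadditive, and it equals $2\mu(Y)$ outside the bounded set $YY^{-1}$. Its zero set $Z$ is thus a compact subgroup, which lies in the compact open subgroup $W\defeq Z\cdot\bigcap_{z\in Z}zUz^{-1}$. By compactness, $f$ has a lower bound $\varepsilon>0$ on $G\setminus W$. The set $\{g\mid f(g)<\varepsilon\}$ now generates an open subgroup of $W$ normalized by $A$.
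\end{proof}

\section{Thin subgroups}

We first describe the structure of a thin subgroup. The proof of (2) is the usual one for FC groups, which also appears in \cite[Proposition 4.5]{DTW}.

\begin{lem}\label{lem:structure}
Let $A$ be a closed subgroup of $G$.
\begin{enumerate}
\item If $K$ is a compact open normal subgroup of $A$ and $A/K$ is virtually $\Zb^r$, then $A$ is compactly generated and $\rk_t(A)=r$.
\item If $A$ is compactly generated and thin on $G$, and $U$ is a compact open subgroup of $G$ normalized by $A$, then $A/(A\cap U)$ is virtually $\Zb^r$ for some finite $r$.
\end{enumerate}
\end{lem}

\begin{proof}
In (1), compact generation is clear. The radical $\RLE(A)$ contains $K$, and $\RLE(A)/K$ is a torsion group, so it meets $\Zb^r$ trivially. Hence $A/\RLE(A)$ is also virtually $\Zb^r$.

In (2), the discrete group $\Lambda\defeq A/(A\cap U)$ is finitely generated. The image $\Lambda_0$ of $A\cap\BC_G(A)$ has finite index in $\Lambda$, so it has a finite generating set. Each generator has a finite conjugacy class, hence a finite index centralizer. The center of $\Lambda_0$ thus has finite index in $\Lambda$, and it is a finitely generated abelian group.
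\end{proof}

We now come to the main step.

\begin{prop}\label{prop:cyclic}
Let $H$ be large in $G$, and let $a\in H$ be such that $C^{\grp a}$ is bounded for every compact $C\subseteq H$. Then $U^{\grp a}$ is bounded for some compact open subgroup $U$ of $G$.
\end{prop}

\begin{proof}
Let $\alpha(g)\defeq aga^{-1}$, and take $U$ and $D$ from Lemmas~\ref{lem:factor} and~\ref{lem:trap}. We show that $\alpha^n(U)\subseteq D$ for all $n\geq0$. The same argument applies to $a^{-1}$, so this suffices.

Call $u\in U$ \emph{recurrent} if a single double coset $UgH$ contains $\alpha^n(u)$ for infinitely many $n\geq0$. If $H$ is cocompact, there are finitely many such double cosets, so every $u$ is recurrent. If $H$ has finite covolume and $W\subseteq U$ is open and non-empty, Poincar\'e recurrence for the action of $a$ on $G/H$ gives $u\in W$ with $\alpha^n(u)H=a^nuH\subseteq WH\subseteq UH$ for infinitely many $n\geq0$. In both cases, the recurrent elements are dense in $U$. As $D$ is closed, we need only consider these.

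Fix a recurrent $u$ and choose $x\in U_+$ with $u\in U_-x$, so that $U\alpha^n(u)=U\alpha^n(x)$ for $n\geq0$. There are then $m\geq0$ and an infinite set $I$ of integers $n\geq m$ for which
\begin{equation}\label{eq:return}
\alpha^n(x)=v_n\,\alpha^m(x)\,h_n\qquad\text{with }v_n\in U\text{ and }h_n\in H.
\end{equation}
The elements $g$ for which $(\alpha^{-k}(g))_{k\geq0}$ is bounded form a subgroup. It contains $\alpha^n(x)$, $\alpha^m(x)$, and $h_n$, so it contains $v_n$. By Lemma~\ref{lem:trap}, $\alpha^{-n}(v_n)\in D$. Applying $\alpha^{-n}$ to \eqref{eq:return}, we find
\[
\alpha^{-n}(h_n)=\alpha^{m-n}(x)^{-1}\,\alpha^{-n}(v_n)^{-1}\,x\in C\defeq H\cap UD^{-1}U.
\]
The set $C$ is compact and independent of $n$, so all the $h_n$ lie in the bounded set $C^{\grp a}$. By \eqref{eq:return}, the subsequence $(\alpha^n(u))_{n\in I}$ is bounded. Lemma~\ref{lem:trap} now yields $\alpha^n(u)\in D$ for all $n\geq0$.
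\end{proof}

\begin{prop}\label{prop:up}
Let $H$ be large in $G$. If a compactly generated closed subgroup $B\leq H$ is thin on $H$, then it is thin on $G$.
\end{prop}

\begin{proof}
The group $H_0\defeq\BC_H(B)$ is open and of finite index in $H$, so it is large in $G$. Let $V$ be a compact open subgroup of $H$ normalized by $B$. By Lemma~\ref{lem:structure}(2), $B/(B\cap V)$ is virtually $\Zb^r$, and we may take this copy of $\Zb^r$ inside the image of the finite index subgroup $B\cap H_0$. Lifting a basis to $a_1,\dots,a_r\in B\cap H_0$, we obtain
\begin{equation}\label{eq:product}
B=T\grp{a_1}\cdots\grp{a_r},
\end{equation}
where $T$ is a finite union of cosets of $B\cap V$, hence compact.

By Lemma~\ref{lem:bounded}(1) applied in $H$, the set $C^B$ is bounded for every compact $C\subseteq H_0$. Proposition~\ref{prop:cyclic} thus applies to $H_0$ and each $a_i$, so each $\grp{a_i}$ satisfies the hypothesis of Lemma~\ref{lem:bounded} in $G$. In particular, $\BC_G(\grp{a_i})$ is open. It contains $H_0$, so it has finite index by Lemma~\ref{lem:index}. Choose an open normal subgroup $G_0$ of finite index in $G$ that lies in every $\BC_G(\grp{a_i})$.

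By Lemma~\ref{lem:bounded}(1), each operation $X\mapsto X^{\grp{a_i}}$ takes bounded subsets of $G_0$ to bounded subsets of $G_0$. So does $X\mapsto X^T$. In view of \eqref{eq:product}, $X^B$ is bounded for every bounded $X\subseteq G_0$. Taking $X$ to be a point shows that $G_0\leq\BC_G(B)$. Taking $X$ to be a compact open subgroup, we deduce from Lemma~\ref{lem:bounded}(2) that $B$ normalizes a compact open subgroup of $G$. Hence $B$ is thin on $G$.
\end{proof}

\section{Bounded conjugacy rank}

\begin{thm}\label{thm:main}
Let $H$ be a closed subgroup of a \tdlc group $G$. If $H$ is cocompact or of finite covolume, then $\rk_{BC}(H)=\rk_{BC}(G)$. In particular, every lattice in $G$ has bounded conjugacy rank $\rk_{BC}(G)$.
\end{thm}

\begin{proof}
Proposition~\ref{prop:up} gives $\rk_{BC}(H)\leq\rk_{BC}(G)$.

For the other inequality, let $A$ be compactly generated and thin on $G$, and let $U$ be a compact open subgroup normalized by $A$. By Lemma~\ref{lem:structure}, $AU/U\cong A/(A\cap U)$ is virtually $\Zb^r$ with $r=\rk_t(A)$. Put $B\defeq AU\cap H$ and $V\defeq U\cap H$, so $V$ is a compact open subgroup of $H$ normalized by $B$. By Lemma~\ref{lem:index}, $BU$ has finite index in $AU$. Thus $B/V\cong BU/U$ is virtually $\Zb^r$, and Lemma~\ref{lem:structure}(1) shows that $B$ is compactly generated with $\rk_t(B)=r$. Finally, $B\subseteq UA$ with $U$ compact, so $\BC_H(B)$ contains the open finite index subgroup $H\cap\BC_G(A)$ of $H$. The group $B$ is therefore thin on $H$, and $\rk_{BC}(H)\geq r$.
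\end{proof}

\begin{rmk}
Section 3 of \cite{DTW} restates the definition of thinness, asking that $A$ be flat rather than that it normalize a compact open subgroup. Flatness means that one compact open subgroup $W$ minimizes $|W:W\cap a^{-1}Wa|$ for all $a\in A$ at once. The agreement of the two definitions, noted there, also follows from our lemmas. Indeed, suppose that $\BC_G(A)$ is open and $a\in A$. Choosing $U\leq\BC_G(A)$ in Lemma~\ref{lem:factor}, we see from Lemmas~\ref{lem:trap} and~\ref{lem:bounded}(2) that $a$ normalizes a compact open subgroup. All the minima then equal $1$, so $W$ attains them exactly when $A$ normalizes $W$.
\end{rmk}

\section{An example}

We close by showing that Proposition~\ref{prop:up} fails without compact generation, which entered through \eqref{eq:product}. Let $L\defeq\bigoplus_{\Nb}\Zb/2\Zb$ be discrete, let $K\defeq\prod_{\Nb}\Zb/2\Zb$ be compact, and let $B$ be the discrete group of continuous homomorphisms $K\to L$. Form $G\defeq(L\times K)\rtimes B$, where $\varphi\in B$ acts by $(l,k)\mapsto(l+\varphi(k),k)$.

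The subgroup $H\defeq L\times B$ is discrete, abelian, and cocompact, so $B$ is thin on $H$. On the other hand, if $k\neq0$, then $\varphi(k)$ runs through all of $L$ as $\varphi$ runs through $B$. Hence $\BC_G(B)=H$, which is not open, and $B$ is not thin on $G$.

\begin{thebibliography}{99}

\bibitem{BW04} U.~Baumgartner and G.~A. Willis, Contraction groups and scales of automorphisms of totally disconnected locally compact groups, \emph{Israel J. Math.} 142 (2004), 221--248.

\bibitem{BL89} G.~M. Bergman and H.~W. Lenstra, Jr., Subgroups close to normal subgroups, \emph{J. Algebra} 127 (1989), 80--97.

\bibitem{BGLR} A.~Brehm, M.~Gheysens, A.~Le~Boudec, and R.~Rollin, The scale function and tidy subgroups, arXiv:1511.09238.

\bibitem{DTW} B.~Duchesne, R.~Tucker-Drob, and P.~Wesolek, A new lattice invariant for lattices in totally disconnected locally compact groups, arXiv:1810.11512.

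\bibitem{Iw51} K.~Iwasawa, Topological groups with invariant compact neighborhoods of the identity, \emph{Ann. of Math. (2)} 54 (1951), 345--348.

\bibitem{LB} A.~Le~Boudec, Rigidity and flexibility results for groups with a common cocompact envelope, arXiv:2510.24581.

\bibitem{Sc80} G.~Schlichting, Operationen mit periodischen Stabilisatoren, \emph{Arch. Math. (Basel)} 34 (1980), 97--99.

\bibitem{SW13} Y.~Shalom and G.~A. Willis, Commensurated subgroups of arithmetic groups, totally disconnected groups and adelic rigidity, \emph{Geom. Funct. Anal.} 23 (2013), 1631--1683.

\bibitem{Wi94} G.~A. Willis, The structure of totally disconnected, locally compact groups, \emph{Math. Ann.} 300 (1994), 341--363.

\bibitem{Wi15} G.~A. Willis, The scale and tidy subgroups for endomorphisms of totally disconnected locally compact groups, arXiv:1312.1506.

\bibitem{Wi17} G.~A. Willis, The scale function and lattices, \emph{Proc. Amer. Math. Soc.} 145 (2017), 3185--3190.

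\end{thebibliography}

\end{document}
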